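\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Zero Sound of Finite Amplitude in a Quantum Fermi Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersion relation of zero sound in a collisionless Fermi liquid with a constant repulsive interaction function is derived exactly, to all orders in both the Planck constant and the wave amplitude. All nonresonant periodic waves carried by the Fermi sphere are found, together with their exact domain of existence. Their velocity is shown to decrease with the amplitude. We also prove that each of these waves is nonlinearly stable, for all times, against planar perturbations whose period is any multiple of the wavelength.
\end{abstract}

\maketitle

A normal Fermi liquid carries density waves even when its quasiparticles do not collide. This zero sound, predicted by Landau \cite{lan} and observed in $^3$He \cite{abel}, is sustained by the self-consistent field, and it escapes damping because it outruns every quasiparticle. Landau's kinetic equation is quasiclassical. Tsintsadze and Tsintsadze \cite{tt} modelled the diffraction of quasiparticles by a Madelung force, which replaces a constant interaction function $Q_0$ by $Q_0+3\hbar^2k^2/4p_F^2$ in the dispersion relation. They inferred a zero sound of the ideal gas and an additional branch at $\omega\gg kv_F$. In the linear approximation the diffraction can be included exactly \cite{lin}, and the undamped branch then ends at a finite wave number \cite{kv}. More recent work has made the linear theory rigorous for a charged gas \cite{ny} and has corrected the velocity of zero sound in a dilute gas \cite{tk}. Less is known at finite amplitude. Andreev and Shevchenko \cite{as} calculated the first nonlinear correction to the velocity, and Lashkin \cite{lash} derived a weakly nonlinear equation for the analogous plasma wave. Brodin, Ekman and Zamanian \cite{bez} showed that a wave in a degenerate plasma which has no linear damping can still decay, because a particle can absorb several quanta at once. It is therefore not evident that zero sound survives at any finite amplitude.

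In this Letter, we solve the model of Ref.~\cite{tt} with the diffraction treated exactly and without linearization. We find all nonresonant periodic waves and their dispersion relation, Eq.~(\ref{disp}), which contains the classical and quantum linear relations as limits. We determine the wave numbers and amplitudes for which the waves exist. We then prove that all of them are nonlinearly stable against planar perturbations, in the sense of Eq.~(\ref{stab}).

Our tools come from the theory of integrable systems. The one-dimensional mean-field equations with a contact force are known to be integrable and to have soliton and finite-gap solutions \cite{nw,zak,dmkm}. Lam\'e potentials occur in coupled Schr\"odinger equations \cite{ceek} and in the Peierls problem \cite{bel}. The operator $T$ below is the integral form of the Lax operator of Refs.~\cite{zak,kss}, and conformal maps are known to play a role in its classical limit \cite{gt}. For a single Schr\"odinger field, the stability of elliptic waves was studied in Refs.~\cite{bdn,gp} by means of a higher conserved integral. A Fermi sphere is a continuum of counterstreaming fields, and we use a different argument. To our knowledge, the classification, the domain of existence and the stability obtained here are new.

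We set $\hbar=m^*=p_F=1$, so that $v_F=1$ and $S=\omega/k$ is the phase velocity in units of $v_F$. The quasiparticles have a parabolic spectrum, the distribution is independent of spin, and $Q_0>0$. For motions that depend on one coordinate $x$, the Wigner function $f(x,\vec p,t)$ obeys
\begin{equation}
\label{wig}
\frac{\partial f}{\partial t}+p_x\frac{\partial f}{\partial x}
+i\Bigl[V\Bigl(x+\frac i2\frac{\partial}{\partial p_x}\Bigr)-V\Bigl(x-\frac i2\frac{\partial}{\partial p_x}\Bigr)\Bigr]f=0\ ,\qquad
V=\pi^2Q_0\,n\ ,\qquad n=\int f\,\frac{2\,d^3p}{(2\pi)^3}\ .
\end{equation}
The first term in the expansion of the bracket gives Landau's equation. We introduce the density matrices
\begin{equation*}
\rho_{p_\perp}(x,y)=\int\frac{dp_x}{2\pi}\,f\Bigl(\frac{x+y}2,\vec p\Bigr)e^{ip_x(x-y)}\ ,\qquad
\gamma=\frac{Q_0}{2}\int d^2p_\perp\,\rho_{p_\perp}\ ,
\end{equation*}
where $0\le\rho_{p_\perp}\le1$ as operators. With $\hat p=-i\partial_x$, Eq.~(\ref{wig}) gives the closed equation
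\begin{equation}
\label{har}
2i\,\partial_t\gamma=[H,\gamma]\ ,\qquad H=\hat p^2+2V\ ,\qquad V(x,t)=\gamma(x,x,t)\ .
\end{equation}
Each $\rho_{p_\perp}$ evolves as $U\rho_{p_\perp}U^\dagger$, where $U(t)$ is the unitary propagator of $H/2$.

We consider states that are periodic in $x$ and have finite moments in $p_x$. If one writes $\gamma(x,y)=\langle\Psi(y),\Psi(x)\rangle$, Eq.~(\ref{har}) becomes the defocusing cubic Schr\"odinger equation for a function $\Psi$ with values in a Hilbert space. The integrals of $\|\Psi\|^2$ and of $\|\Psi'\|^2+\|\Psi\|^4$ over a period are conserved. Hence the usual contraction argument gives a smooth solution for all times, and $V=\|\Psi\|^2$ remains bounded in the Sobolev space $H^1$.

Let $\Theta$ be the step function, and define
\begin{equation}
\label{lax}
T=\hat p+K\ ,\qquad K(x,y)=-i\,\Theta(y-x)\,\gamma(x,y)\ ,\qquad T-T^\dagger=-i\gamma\ .
\end{equation}
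Since $\partial_x^2-\partial_y^2=(\partial_x-\partial_y)(\partial_x+\partial_y)$, Eq.~(\ref{har}) gives $[H,K]=2i\partial_tK-2iV'$. The last term is cancelled by $[H,\hat p]=2iV'$, so that
\begin{equation}
\label{laxeq}
2i\,\partial_tT=[H,T]\ .
\end{equation}

We now look for a wave with a nonconstant field $V$ of least period $2\pi/k$. We work in the frame of the wave, where $V$ is static and the liquid moves with velocity $S\ge0$. Let $\psi_\kappa$ be the Bloch functions of $H$ in the extended zone scheme, with eigenvalues $E_\kappa$ and with $|\psi_\kappa|^2$ of mean value one. By a wave carried by the Fermi sphere we mean the state in which the Bloch levels with $(\kappa-S)^2+p_\perp^2<1$ are filled and all others are empty. Then
\begin{equation}
\label{state}
\gamma(x,y)=\int\sigma(\kappa)\,\psi_\kappa(x)\bar\psi_\kappa(y)\,d\kappa\ ,\qquad
\sigma(\kappa)=\frac{Q_0}{4}\max\{1-(\kappa-S)^2,0\}\ .
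\end{equation}
This state solves Eq.~(\ref{wig}) exactly when $V(x)=\gamma(x,x)$. The $l$th gap of $H$ lies at $\kappa=\pm lk/2$. In the frame of the liquid, Bragg reflection at this gap is the exchange of $l$ quanta with the wave. We call the wave nonresonant if no open gap lies inside the occupied interval $|\kappa-S|<1$. This extends Landau's condition $S>1$ to processes of every order.

We first show that a nonresonant wave has only one open gap. Let $H\chi=E\chi$, with $E$ outside the spectrum and $\chi$ decaying at $+\infty$. From $(\bar\psi_\kappa'\chi-\bar\psi_\kappa\chi')'=(E-E_\kappa)\bar\psi_\kappa\chi$ we obtain
\begin{equation}
\label{tchi}
T\chi=-i\chi'-i\int\sigma(\kappa)\,\frac{|\psi_\kappa|^2\chi'-\psi_\kappa\bar\psi_\kappa'\,\chi}{E-E_\kappa}\,d\kappa\ .
\end{equation}
By Eq.~(\ref{laxeq}), $T$ commutes with $H$. Thus $T\chi$ is again a decaying solution, and so it is a multiple of $\chi$. If $\chi$ decays at $-\infty$, the same formula and conclusion hold with $T^\dagger$ in place of $T$.

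Choose a point $x_0$ that is not a zero of any band-edge eigenfunction of an open gap. This excludes only countably many points. Each open gap then contains in its interior an eigenvalue $E$ of the Dirichlet problem on $[x_0,x_0+2\pi/k]$ \cite{mw}. The eigenfunction extends to a Floquet solution $\chi$, which decays in one direction and has $\chi(x_0)=0$, $\chi'(x_0)\ne0$. At $x=x_0$, Eq.~(\ref{tchi}) yields
\begin{equation}
\label{gap}
\int\frac{\sigma(\kappa)\,|\psi_\kappa(x_0)|^2}{E_\kappa-E}\,d\kappa=1\ .
\end{equation}
For a nonresonant wave $E$ lies either above or below all the occupied levels. Above them the left side is negative, and below them it increases strictly with $E$. Therefore at most one gap is open.

We now use the theorems of Borg and Hochstadt \cite{hoch,mw}. A continuous real periodic potential with no open gap is constant. If exactly one gap is open, the potential is a translate of the Lam\'e potential $V={\rm const}-\wp(a+ix)$, where the Weierstrass function $\wp$ has a real period $2a$ and an imaginary period. This potential is determined by the three band edges. In our case the imaginary period is $2\pi i/k$.

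Put $q=e^{-ka}$, so that $0<q<1$, and define
\begin{equation}
\label{kap}
\vartheta(\tau)=\sum_{j=-\infty}^{\infty}(-1)^jq^{(j+1/2)^2}e^{(j+1/2)k\tau}\ ,\qquad
\kappa(\tau)=\frac{\vartheta'(\tau)}{\vartheta(\tau)}=\frac k2\sum_{j=-\infty}^{\infty}\coth\frac{k(\tau-2ja)}{2}\ ,
\end{equation}
where the last sum is taken symmetrically. Let $u=-\kappa'$ and $s=-u'/2$. The function $u$ differs from $\wp$ by a constant. The differential equation and the addition theorem for $\wp$ \cite{ww} therefore read
\begin{equation}
\label{add}
s^2=P(u)\equiv u^3+r_2u^2+r_1u+r_0\ ,\qquad
\frac{s+s_1}{u-u_1}=\kappa-\kappa_1-\kappa(\tau-\tau_1)\ .
\end{equation}
Here $\kappa,u,s$ are taken at $\tau$, and $\kappa_1,u_1,s_1$ at $\tau_1$. On $0<\tau\le a$ the function $u$ is positive and decreasing, and $\kappa$ falls from $\infty$ to $k/2$. We denote the inverse function by $\tau(\kappa)$. The mean of $V$ is $\int\sigma\,d\kappa=Q_0/3$, so that up to a translation
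\begin{equation}
\label{prof}
V=\frac{Q_0}{3}-\nu(x)\ ,\qquad \nu(x)=u(a+ix)=2k^2\sum_{j=1}^\infty\frac{j\,q^j}{1-q^{2j}}\cos jkx\ .
\end{equation}
The density variation is $\delta n/n_0=-3\nu/Q_0$, and its amplitude increases with $q$.

Hermite's solutions of the Lam\'e equation $H\psi=E\psi$ are \cite{ww}
\begin{equation}
\label{herm}
\psi(x,\tau)\propto e^{i\kappa x}\,\frac{\vartheta(\tau-a-ix)}{\vartheta(a+ix)}\ ,\qquad
\frac{\psi'}{\psi}=\frac{is-\nu'/2}{u-\nu}\ ,\qquad E=u+r_2+\frac{2Q_0}{3}\ .
\end{equation}
They can be checked directly from Eq.~(\ref{add}) and $\nu'^2=-4P(\nu)$. The line ${\rm Im}\,\tau=-\pi/k$ gives the lower band $|\kappa|\le k/2$, and real $\tau$ gives the upper band. By Eq.~(\ref{gap}) the gap lies below the occupied levels, that is, $S\ge1+k/2$. In the upper band Eq.~(\ref{herm}) gives $|\psi_\kappa|^2=1-\nu/u$. All occupied states thus have a density modulation of the same shape, and the condition $V(x)=\gamma(x,x)$ is equivalent to the single equation
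\begin{equation}
\label{I}
I(S,k,q)\equiv\int\frac{\sigma(\kappa)\,d\kappa}{u}=\int_0^a\sigma(\kappa(\tau))\,d\tau=1\ .
\end{equation}
Setting $\kappa=S-\cos\theta$ and integrating by parts, we obtain the dispersion relation
\begin{equation}
\label{disp}
1-\frac{Q_0}{2}\int_0^\pi\tau(S-\cos\theta)\,\cos\theta\,\sin\theta\,d\theta=0\ ,\qquad S\ge1+\frac k2\ .
\end{equation}
\emph{The nonresonant waves are exactly the translates of the states (\ref{state}), (\ref{prof}) that satisfy Eq.~(\ref{disp}).} For small $k$, about $4/k$ of the many-quantum resonances $\kappa=lk/2$ lie inside the Fermi sphere. They cause no absorption, because all the corresponding gaps are closed.

To find when Eq.~(\ref{disp}) has a root, we need the signs of $r_0$ and $r_1$. The function $\nu$ oscillates between the two largest of the three real roots of $P$, and its mean is zero. Hence $P$ has one positive and two negative roots. We also average $\nu''=-2P'(\nu)$ over a period. These two facts give
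\begin{equation}
\label{signs}
r_0<0\ ,\qquad r_1=-3\langle\nu^2\rangle<0\ .
\end{equation}
The series (\ref{kap}) obeys the heat equation $k^2q\,\partial_q\vartheta=\vartheta''$, whence $k^2q\,\partial_q\kappa=2s-2\kappa u$ at fixed $\tau$. At fixed $\kappa$ this becomes $k^2q\,\partial_q\tau=2s/u-2\kappa$. We differentiate with respect to $\kappa$, using $\partial_\kappa\tau=-1/u$ and $\partial_\kappa(s/u)=P'/u^2-2P/u^3$, and find
\begin{equation}
\label{mono}
k^2q\Bigl(\frac{\partial}{\partial q}\frac1u\Bigr)_{\kappa}=\frac{2r_1}{u^2}+\frac{4r_0}{u^3}<0\ .
\end{equation}
Thus $I$ decreases strictly with $q$, and $I\le Q_0a/4\to0$ as $q\to1$. Since $u$ grows with $\kappa$, $I$ also decreases strictly to zero with $S$. Its supremum corresponds to $S=1+k/2$ and $q\to0$. In that limit $u=\kappa^2-k^2/4$, and
\begin{equation*}
\sup I=\frac{Q_0}{4}\int_{-1}^1\frac{(1+p)\,dp}{1-p+k}\ .
\end{equation*}
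This decreases from $\infty$ to $0$ with $k$, and equals one at the end point $k_c$ of the linear branch,
\begin{equation}
\label{kc}
\Bigl(1+\frac{k_c}{2}\Bigr)\ln\Bigl(1+\frac2{k_c}\Bigr)=1+\frac{2}{Q_0}\ .
\end{equation}
\emph{A nonresonant wave therefore exists if and only if $k<k_c$ and $0<q\le q_m$, where $q_m$ is the unique root of $I(1+k/2,k,q_m)=1$. Its velocity is unique, and falls strictly from the linear value to $1+k/2$ as $q$ grows from $0$ to $q_m$.}

Let us examine the limits of Eq.~(\ref{disp}). At vanishing amplitude
\begin{equation}
\label{lind}
\tau(\kappa)=\frac1k\ln\frac{\kappa+k/2}{\kappa-k/2}\ ,
\end{equation}
and we recover the linear quantum relation \cite{lin,kv}. If also $k\to0$, then $\tau=1/\kappa$, which gives Landau's relation. If instead $k\to0$ at fixed $\alpha=\pi/2a$, then $\tau=\alpha^{-1}\arctan(\alpha/\kappa)$. The wave then separates into rarefaction solitons $\delta n/n_0=-(3\alpha^2/Q_0)\cosh^{-2}\alpha x$.

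The relation of Ref.~\cite{tt} is not one of these limits. At $q=0$ the exact correction of order $k^2$ to $I$ is $(k^2/4)\int\sigma\kappa^{-4}d\kappa$, while the Madelung force gives $3k^2/4Q_0$. At Landau's root $\int\sigma\kappa^{-2}d\kappa=1$, and $\int\sigma\,d\kappa=Q_0/3$. By the Schwarz inequality the exact correction is always the larger, and the two agree asymptotically for $S\gg1$. For weak interaction $k_c\simeq2e^{-1-2/Q_0}$, so the branch disappears as $Q_0\to0$. Indeed, at $Q_0=0$ Eq.~(\ref{wig}) describes free streaming. The zero sound of the ideal gas is thus an artifact of the Madelung approximation.

For strong interaction, at fixed $k$ and $q$, we insert $u=\kappa^2-r_2+O(\kappa^{-2})$ into Eq.~(\ref{I}). This gives $S^2=Q_0/3+3/5+r_2+O(Q_0^{-1})$. The coefficient $r_2$ follows from Eq.~(\ref{kap}), since $u=\tau^{-2}-r_2/3+O(\tau^2)$. In ordinary units,
\begin{equation}
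\label{strong}
\omega^2=\Bigl(\frac{Q_0}{3}+\frac35\Bigr)k^2v_F^2+\Bigl(\frac{\hbar k^2}{2m^*}\Bigr)^2\Bigl[1-24\sum_{j=1}^\infty\frac{q^{2j}}{(1-q^{2j})^2}\Bigr]+O(Q_0^{-1})\ .
\end{equation}
For $q=0$ and without the term $3/5$, this is the additional branch of Ref.~\cite{tt}. That branch is therefore zero sound itself at strong coupling.

We turn to the stability. Take any of the waves found above, mark its quantities by the subscript $w$, and fix $L=2\pi N/k$ with any integer $N\ge1$. We call an $L$-periodic initial state $\delta$-close to the wave if two conditions hold. First, $\int_0^Ldx\int d^3p\,|f-f_w|^2\le\delta^2$. Second, the kernel $\gamma-\gamma_w$ and its derivatives up to second order are bounded in modulus by a function $b(x-y)$ with $\sup b+\int b\le\delta$. Two integrations by parts in Eq.~(\ref{state}) show that $\gamma_w$ and its derivatives decay as $|x-y|^{-2}$. A weak kick by any smooth $L$-periodic potential therefore produces such a state.

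We shall prove that \emph{for every $\epsilon>0$ there is a $\delta>0$ such that every solution of Eq.~(\ref{wig}) which starts $\delta$-close to the wave satisfies, at all times,}
\begin{equation}
\label{stab}
\min_{x_0}\Bigl\{\int_0^Ldx\int d^3p\,|f(x,\vec p,t)-f_w(x-x_0,\vec p)|^2+\max_x|V(x,t)-V_w(x-x_0)|^2\Bigr\}<\epsilon^2\ .
\end{equation}
The idea is to construct conserved quantities that control the change of the spectrum of $H$, and to show that for the wave they can be made arbitrarily small.

For an operator $A$ that commutes with the translation $Z=e^{iL\hat p}$, let
\begin{equation}
\label{norm}
\|A\|_2^2=\frac1L\int_0^Ldx\int dy\,|A(x,y)|^2=\int_0^{2\pi/L}\frac{d\beta}{2\pi}\,{\rm Tr}\,A_\beta^\dagger A_\beta\ .
\end{equation}
Here $A_\beta$ is the restriction of $A$ to functions with $\psi(x+L)=e^{i\beta L}\psi(x)$. This norm is unchanged by conjugation with $U$. For $\rho_{p_\perp}$ it is proportional to the $L^2$ norm of $f$ in $(x,p_x)$. We call $A$ triangular if its kernel vanishes for $y<x$. Products of triangular operators are triangular, and a triangular $A$ of finite norm satisfies $\|A-A^\dagger\|_2^2=2\|A\|_2^2$.

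Equation (\ref{laxeq}) gives $T(t)=UT(0)U^\dagger$. Such identities are understood between Schwartz functions, a class preserved by $U$. The operator $K(0)$ is bounded, because its kernel has an integrable bound in $x-y$. So is $K(t)$, because $U\hat pU^\dagger-\hat p$ is bounded by $\int_0^t\max|V'|\,dt$.

Take $\delta\le1$ and put $R=(T+ic)^{-1}$ with $c=\pi Q_0+1$. By Eq.~(\ref{lax}) this resolvent exists for ${\rm Re}\,c>\|\gamma\|/2$, and $\|\gamma\|\le\pi Q_0/2+\delta$. The operator $(\hat p+ic)^{-1}$ is triangular. Hence $R$ is triangular for large $c$, by expansion in powers of $K$, and for our $c$ by analytic continuation. The resolvent identity gives $\|R\|_2<\infty$. Moreover, differentiating the step function in $\hat pK+K\hat p$ produces exactly the term $2V$, so that
\begin{equation}
\label{square}
T^2-H=K^2-\Theta(y-x)(\partial_x-\partial_y)\gamma(x,y)\ .
\end{equation}
This operator is triangular too. Its norm is finite because $\gamma$ is bounded and the kinetic energy is finite.

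Now let $F(Z,R)$ be any polynomial divisible by $R$, and put
\begin{equation}
\label{G}
G=T^2-H+F(Z,R)\ .
\end{equation}
The operator $H+G$ is a function of $T$ and $Z$ alone, so it evolves by conjugation with $U$. The same is then true of $G-G^\dagger$, because $H$ is Hermitian. Since $G$ is triangular, we conclude that
\begin{equation}
\label{cons}
\|G(t)\|_2=\|G(0)\|_2\ ,\qquad
\|H(t)-UH(0)U^\dagger\|_2=\|UG(0)U^\dagger-G(t)\|_2\le2\|G(0)\|_2\ .
\end{equation}
For a $\delta$-close state, $K(0)-K_w$ is at most $\delta$ both in the operator norm and in the norm (\ref{norm}). Equation (\ref{square}) and the resolvent identity then give $\|G(0)-G_w\|_2\le C_F\delta$, where $C_F$ depends only on $F$ and the wave. We must show that $\|G_w\|_2$ can be made as small as we wish by the choice of $F$.

For this purpose we diagonalize $T_w$. Let $\cal C$ be the strip $-\pi/k<{\rm Im}\,\tau<0$, with $\tau$ and $\tau+2a$ identified. Its two boundary circles list the Bloch states. Inside it ${\rm Im}\,\kappa>0$ by the maximum principle, so Eq.~(\ref{tchi}) applies to $\chi=\psi(x,\tau)$. We multiply the first term of Eq.~(\ref{tchi}) by $I=1$. We then use $|\psi_1|^2=1-\nu/u_1$ and $\psi_1\bar\psi_1'=-(is_1+\nu'/2)/u_1$ together with Eq.~(\ref{herm}). The result is $T_w\psi=\Lambda\psi$, with
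\begin{equation}
\label{Lam}
\Lambda(\tau)=\int\frac{\sigma(\kappa_1)}{u_1}\,\frac{s+s_1}{u-u_1}\,d\kappa_1
=\int_0^a\sigma(\kappa_1)\bigl[\kappa-\kappa_1-\kappa(\tau-\tau_1)\bigr]d\tau_1\ .
\end{equation}
The eigenvalue equation extends to the boundary by the decay of $\gamma_w$.

Let $J\subset(0,a]$ be the occupied interval of $\tau$. The function $\Lambda$ is continuous on the closure of $\cal C$, apart from a simple pole at $\tau=0$. Near the pole $\Lambda=\kappa+Q_0\tau/3+O(\tau^2)$. Elsewhere $\Lambda$ continues analytically across the boundary, except at the two ends $\tau_e$ of $J$. There $\Lambda'=c_e\ln(\tau-\tau_e)+O(1)$ with $c_e\ne0$. On $J$ we have ${\rm Im}\,\Lambda=-\pi\sigma$, and on the rest of the boundary $\Lambda$ is real. The operator $G_w$ is diagonal in the Bloch basis, and
\begin{equation}
\label{Gw}
\|G_w\|_2^2=\int_{-\infty}^{\infty}\frac{d\kappa}{2\pi}\,|\phi-F(Z,R)|^2\ ,\qquad \phi=E-\Lambda^2\ ,
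\end{equation}
where now $Z=e^{i\kappa L}$ and $R=(\Lambda+ic)^{-1}$. The function $Z$ is single-valued on $\cal C$ because $\kappa(\tau+2a)=\kappa(\tau)+k$. The function $\phi$ is analytic at $\tau=0$ and vanishes there.

The shape of the Fermi distribution enters through the fact that \emph{$\Lambda$ is one-to-one in $\cal C$}. This plays the part of the Penrose criterion \cite{pen}. Its proof rests on the inequality
\begin{equation}
\label{ineq}
\frac{u(\tau-\tau_1)}{u\,u_1}\le\frac{1}{(\kappa-\kappa_1)^2}\ ,\qquad \tau,\tau_1\in(0,a]\ ,\quad\tau\ne\tau_1\ .
\end{equation}
By symmetry we may take $\tau>\tau_1$. The functions $g=u^{-1/2}$ and $\kappa g$ both solve $g''=Bg$, where $B=r_2+2r_1/u+3r_0/u^2$. By Eq.~(\ref{signs}), $B$ decreases on $(0,a]$. Compare $g(\xi)$ with
\begin{equation*}
h(\xi)=g(\tau_1)\,g(\tau_1+\xi)\,[\kappa(\tau_1)-\kappa(\tau_1+\xi)]\ ,\qquad 0<\xi\le a-\tau_1\ .
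\end{equation*}
Both are positive and start from zero with unit slope, and $(h'g-hg')'=[B(\tau_1+\xi)-B(\xi)]\,gh\le0$. Hence $h\le g$, which is Eq.~(\ref{ineq}).

On $J$ we set $\kappa=S+p$ and separate the pole of the integrand in Eq.~(\ref{Lam}):
\begin{equation*}
{\rm Re}\,\Lambda=\frac{Q_0}{4}\Bigl[2p+(1-p^2)\ln\frac{1+p}{1-p}\Bigr]+\int\sigma(\kappa_1)\,W\,d\kappa_1\ ,\qquad
W=\frac{\kappa-\kappa_1-\kappa(\tau-\tau_1)}{u_1}-\frac1{\kappa-\kappa_1}\ .
\end{equation*}
The first term is odd in $p$ and positive for $0<p\le1$. The function $W$ is smooth, and by Eq.~(\ref{ineq})
\begin{equation*}
\frac{\partial W}{\partial\kappa}=\frac1{u_1}+\frac1{(\kappa-\kappa_1)^2}-\frac{u(\tau-\tau_1)}{u\,u_1}>0\ .
\end{equation*}
Thus ${\rm Re}\,\Lambda$ is larger at $S+p$ than at $S-p$ for $0<p\le1$. These are the only pairs of points of $J$ with equal ${\rm Im}\,\Lambda$. So $\Gamma=\Lambda(J)$ is a simple arc in the lower half-plane, with real ends $\lambda_1<\lambda_2$.

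Let $D$ be the domain above the curve formed by $(-\infty,\lambda_1]$, $\Gamma$ and $[\lambda_2,\infty)$. We apply the argument principle to $\cal C$ with a small indentation at $\tau=0$. The indentation is mapped to a large arc in the upper half-plane, and the rest of the boundary outside $J$ is mapped into the real axis. Hence $\Lambda$ takes each nonreal value in $D$ exactly once, and takes no value outside $\bar D$. Since $\Lambda$ is an open map, it is one-to-one. Its image is $D$ with slits along the segment $\Delta=[\lambda_1,\lambda_2]$.

We may therefore regard $\phi$ and $Z$ as analytic functions of $\lambda=\Lambda(\tau)$ in $D\setminus\Delta$. Polynomials in $R$ alone cannot approximate $\phi$, which jumps across the slits. We shall cancel the jump with the help of $Z$.

The derivative $\Lambda'$ has finitely many zeros on the boundary, and they are simple because $\Lambda$ is one-to-one. Together with the behavior at $\tau_e$, this shows that the inverse map has H\"older continuous limits $\tau_\pm(\lambda)$ on $\Delta$ from above and from below. Where $\tau_+\ne\tau_-$, both points lie on the boundary of $\cal C$. Since ${\rm Im}\,\kappa$ vanishes on the boundary and is positive inside, $\kappa(\tau_+)$ increases strictly with $\lambda$ and $\kappa(\tau_-)$ decreases. The jump of $Z$ is thus nonzero almost everywhere on the slits.

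We use Mergelyan's theorem \cite{rud}: on a compact plane set with connected complement, every continuous function that is analytic in the interior is a uniform limit of polynomials. Since $R(\Delta)$ is a circular arc, polynomials in $R$ are dense among continuous functions on $\Delta$. Given $\eta>0$, we can therefore choose a polynomial $A_1$ such that the jump $d(\lambda)$ of
\begin{equation*}
\phi_1=\phi-ZR^2A_1(R)
\end{equation*}
has norm less than $\eta$ in $L^6(\Delta)$. We extend $d$ to a H\"older continuous function on the real line, supported in $[\lambda_1-1,\lambda_2+1]$ and with norm less than $2\eta$. Put
\begin{equation*}
C(\lambda)=\frac1{2\pi i}\int\frac{d(\xi)\,d\xi}{\xi-\lambda}\ .
\end{equation*}
By the Plemelj formulas, $\phi_1-C$ has no jump on $\Delta$. Hence $(\phi_1-C)/R$ is analytic in $D$ and continuous on $\bar D$, including the point at infinity. The point $-ic$ lies outside $\bar D$, so $R$ maps $\bar D$ onto a bounded closed Jordan domain. Mergelyan's theorem gives a polynomial $A_2$ with $|\phi_1-C-RA_2(R)|\le\eta|R|$.

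The function $R$ is square integrable in $\kappa$, so it remains to bound $\int|C|^2d\kappa$. Near $\tau=0$ we have $|C|\le{\rm const}\,\eta/|\kappa|$. On $J$, H\"older's inequality gives $|C|\le{\rm const}\,\eta\,\sigma^{-1/6}$. Both bounds are square integrable. On the rest of the boundary $\lambda$ is real, bounded and piecewise monotone. There the boundary values of $C$ have $L^6(d\lambda)$ norm at most ${\rm const}\,\eta$, because the Hilbert transform is bounded in $L^6$. The factor $|d\kappa/d\lambda|$ has at most inverse square root singularities, so it belongs to $L^{3/2}$, and H\"older's inequality applies again. Altogether,
\begin{equation}
\label{small}
\|G_w\|_2\le{\rm const}\ \eta\qquad\mbox{for}\qquad F=ZR^2A_1(R)+RA_2(R)\ ,
\end{equation}
with a constant independent of $\eta$.

We can now prove Eq.~(\ref{stab}). Suppose that it fails for a sequence of solutions with $\delta_j\to0$, at times $t_j$, and let $U_j$ be their propagators up to these times. By Eqs.~(\ref{cons}) and (\ref{small}),
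\begin{equation*}
\|H_j(t_j)-U_jH_j(0)U_j^\dagger\|_2\le{\rm const}\ \eta+2C_F\delta_j\ .
\end{equation*}
The left side does not depend on $F$, and $\eta$ is arbitrary, so the left side tends to zero. The fields $V_j(t_j)$ are bounded in $H^1$, and a subsequence converges uniformly to some $\tilde V$. Also $V_j(0)\to V_w$ uniformly. By Eq.~(\ref{norm}), along a further subsequence
\begin{equation}
\label{lim}
\bigl(U_jH_wU_j^\dagger-\tilde H\bigr)_\beta\to0\ ,\qquad \tilde H=\hat p^2+2\tilde V\ ,
\end{equation}
in the operator norm for almost every $\beta$. Consequently $\tilde H$ has the same bands as $H_w$. By Hochstadt's theorem, $\tilde V(x)=V_w(x-x_0)$ for some $x_0$.

For $\beta\ne0,\pi/L$ the eigenvalues of $\tilde H_\beta$ are simple, so Eq.~(\ref{lim}) also gives the convergence of each eigenprojection. The operator $(\rho_{w,p_\perp})_\beta$ is a sum of a bounded number of eigenprojections of $H_{w,\beta}$, and it vanishes for $|p_\perp|>1$. By dominated convergence in $\beta$ and $p_\perp$, the Wigner function of $U_j\rho_wU_j^\dagger$ tends in $L^2$ to $f_w(x-x_0,\vec p)$. By unitarity it differs from $f_j(t_j)$ by at most $\delta_j$. Thus Eq.~(\ref{stab}) holds for large $j$. This contradiction completes the proof.

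The results above are exact for Eq.~(\ref{wig}), which omits collisions and the angular dependence of the interaction function. In a real liquid they apply to times shorter than the collisional damping time. The classification concerns states of the form (\ref{state}), and does not exclude waves with other fillings or with resonant particles. The admissible $\delta$ may depend on the wave and on $L$. Perturbations that depend on the transverse coordinates are not covered by the proof.

To summarize, we have obtained the dispersion relation of zero sound with no expansion in the Planck constant, the interaction or the amplitude. The absence of resonant particles forces the wave to have the profile (\ref{prof}), for which every many-quantum absorption channel is closed. Such waves exist precisely for $k<k_c$ and up to a maximal amplitude, and they slow down as the amplitude grows. They disappear in the ideal gas, and at strong coupling they give the spectrum (\ref{strong}). Throughout this domain, a wave subjected to a sufficiently small planar perturbation of commensurate period stays close to its original shape for all times, up to a shift. These solutions may serve as a reference for studies of intense collisionless sound in liquid $^3$He, atomic Fermi gases and nuclear matter.

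\end{document}
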